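\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title{Perfect Delaunay polytopes of linear lattice width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vertt}{vert}
\DeclareMathOperator{\wid}{width}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
A lattice Delaunay polytope is called \emph{perfect} if its vertices lie on only one quadric. Dutour Sikiri\'c and Rybnikov derived from the Leech lattice perfect Delaunay polytopes of lattice width $4$ and lamination number $5$, and they expected the width of Delaunay polytopes to be unbounded. We prove this, even for perfect polytopes, and determine the order of growth:
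\begin{enumerate}
\item For all large $n$ and every integer $w$ with $2\le w\le n/24$ there is a perfect Delaunay $n$-polytope of lattice width $w$ and lamination number $w+1$. This range is optimal up to a constant factor.
\item For large $n$ and $n^3\le N\le 2^n$, the largest lattice width of a perfect Delaunay $n$-polytope with at most $N$ vertices has order $\sqrt{n\log N}$.
\end{enumerate}
In both constructions the vertices generate the lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\RR^n$ be a lattice and let $S$ be a sphere with no point of $L$ inside it. If $S\cap L$ affinely spans $\RR^n$, its convex hull $D$ is a \emph{Delaunay polytope} of $L$. It is \emph{perfect} if $S$ is the only quadric through its vertices. Perfect Delaunay polytopes go back to Erdahl (see \cite{E92,DL}). They are classified up to dimension $7$ \cite{D7}, and several infinite series are known \cite{EOR,DRgen}.

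For a long time all known examples of dimension $n>1$ had lattice width $2$. Dutour Sikiri\'c and Rybnikov \cite{DR} then found two perfect Delaunay $23$-polytopes, in a section of the Leech lattice, of width $4$ and lamination number $5$. They expected that Delaunay polytopes of arbitrarily large width exist, contrary to a conjecture which they attribute to Kantor. As far as we know, no wider perfect Delaunay polytope has been found since.

Much more is known for other lattice-free bodies. Empty lattice simplices can have width linear in $n$ \cite{Kantor,DKNS}, and so can lattice-free ellipsoids, by the Conway--Thompson theorem \cite{MH}. For general convex bodies the largest width is $(2+o(1))n$, by \cite{MSW} and the recent preprint \cite{WX}. These constructions do not settle the Delaunay case. Indeed, a Delaunay polytope of linear width must have exponentially many lattice points on its empty sphere (Theorem \ref{upper}). We prove the following.
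\begin{enumerate}
\item If $n$ is large and $2\le w\le n/24$, some perfect Delaunay $n$-polytope has width exactly $w$ and lamination number exactly $w+1$ (Theorem \ref{main}).
\item If $Cn^2\le N\le2^n$, some perfect Delaunay $n$-polytope with at most $N$ vertices has width at least $c\sqrt{n\log(N/n^2)}$, where $c,C>0$ are absolute constants (Theorem \ref{few}).
\end{enumerate}
Every Delaunay $n$-polytope with $N$ vertices has width $O(\sqrt{n\log N})$, and $N\le 2^n$. So the largest width and the largest lamination number of a perfect Delaunay $n$-polytope are both $\Theta(n)$, and (2) has the right order for $N\ge n^3$. We do not determine the best constants.

Both constructions enlarge the lattice of a Delaunay polytope while keeping its sphere empty. Finding a good superlattice by counting is an argument of Minkowski--Hlawka type, which Kantor \cite{Kantor} applied to empty simplices. Hypersimplices with weighted quadratic forms, and superlattices of small index preserving their spheres, were used in \cite{DRgen}. The additional point in (1) is to place a vertex in every coset of many cyclic groups of large prime order.

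Notation is fixed in Sections 1.1 and 1.2. Section 2 collects facts on hypersimplices. Section 3 proves (1), and Section 4 proves (2) and the upper bound.

\subsection{Lattices}
We allow translates of lattices. The dual $L^*$ and the covolume $\det L$ then refer to the group $L-L$. We write $\cov L$ for the covering radius, $\lambda_1(L^*)$ for the least length of a non-zero dual vector, and $\mathsf A_{d-1}=\{x\in\ZZ^d:\sum x_i=0\}$. Logarithms are natural unless a base is shown.

\subsection{Delaunay polytopes and their widths}
A \emph{quadratic function} is a polynomial of degree at most $2$. Suppose that such a function $f$ has positive definite quadratic part, that $f\ge0$ on $L$, and that its zeros in $L$ affinely span the space. These zeros are then the vertices of a Delaunay polytope $D$ for the metric given by the quadratic part. It is perfect if and only if every quadratic function vanishing on $\vertt D$ is a multiple of $f$. We call $D$ \emph{generating} if $\vertt D$ affinely generates $L$, and \emph{antisymmetric} if it is not centrally symmetric. The midpoint of two vertices is never in $L$, so $D$ has at most $2^n$ vertices.

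Put $\wid(D,u)=\max_{x,y\in D}\langle u,x-y\rangle$. The \emph{lattice width} $\wid D$ is the minimum of $\wid(D,u)$ over non-zero $u\in L^*$. The \emph{lamination number} $l(D)$ is the least number of parallel hyperplanes covering $\vertt D$. Clearly $l(D)\le\wid D+1$. The two sides are identified in \cite{DR}, but they can differ when layers are skipped, so we keep track of both.

A perfect Delaunay polytope of dimension $n\ge2$ has $l(D)\ge3$, since two hyperplanes form a quadric. In the other direction, Aggarwal and Stephens-Davidowitz \cite{ASD}, improving \cite{B93}, proved $\cov L\cdot\lambda_1(L^*)\le(0.1275+o(1))n$ for all $n$-lattices. The circumradius of $D$ is at most $\cov L$, hence
\begin{equation}\label{transfer}
l(D)-1\le \wid D\le(0.255+o(1))\,n .
\end{equation}

\section{The hypersimplices $J(d,s)$}

Let $J(d,s)$ be the set of $x\in\{0,1\}^d$ with $\sum x_i=s$, and put $\psi(x)=x(x-1)$. The first lemma is known (see \cite{DRgen}).

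\begin{lemma}\label{quadrics}
Let $2\le s\le d-2$. Every quadratic function on the hyperplane $\sum x_i=s$ that vanishes on $J(d,s)$ has the form $\sum\mu_i\psi(x_i)$.
\end{lemma}
\begin{proof}
Let $\beta$ be the symmetric bilinear form of its quadratic part. For distinct $i,j,k,l$ the set $J(d,s)$ contains a square with edges $e_i-e_j$ and $e_k-e_l$, so $\beta(e_i-e_j,e_k-e_l)=0$. Hence $\mu_i=\beta(e_i-e_j,e_i-e_k)$ does not depend on the distinct indices $j,k\ne i$, and $\beta(e_i-e_j,e_i-e_j)=\mu_i+\mu_j$. These values determine $\beta$. Subtracting $\sum\mu_i\psi(x_i)$ therefore leaves an affine function vanishing on $J(d,s)$, which is zero.
\end{proof}

Call $b\in\ZZ^d$ \emph{centered} if its $\lceil d/2\rceil$-th smallest entry is $0$. Any $b$ becomes centered after subtraction of a constant vector, and this changes $\langle b,x\rangle$ by a constant on the hyperplane $\sum x_i=s$.

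\begin{lemma}\label{pattern}
Let $w<s\le d/3$ and let $b\in\ZZ^d$ be centered. Suppose that $\langle b,x\rangle$ takes at most $w$ values on $J(d,s)$. Then $b$ has at most $3\sqrt w$ distinct non-zero entries, and by relabeling these values with distinct non-zero integers one obtains a vector $b'$ with $\|b'\|_1<w$.
\end{lemma}
\begin{proof}
Let $b$ have $n_+$ positive and $n_-$ negative entries. Start with the $s$ smallest entries and, for $i=1,\dots,s$, exchange the $i$-th smallest for the $i$-th largest. The sum increases strictly whenever $i\le\max(n_+,n_-)$, so $n_+,n_-<w$. Thus $b$ has at least $s$ zeros, and every subset sum of the positive entries, or of the negative entries, is a value of $\langle b,x\rangle$ on $J(d,s)$.

Let the positive values have multiplicities $m_1\ge m_2\ge\cdots$. A set of $k$ distinct positive numbers has at least $1+k(k+1)/2$ subset sums, and $|A+B|\ge|A|+|B|-1$ for finite non-empty $A,B\subset\RR$. Splitting the positive entries into the sets of values of multiplicity at least $1,2,\dots$, we find at least $1+\sum jm_j$ subset sums. The same holds for the negative entries. So relabeling the $j$-th positive value as $j$ and the $j$-th negative value as $-j$ gives $1+\|b'\|_1\le w$. In particular there are at most $\sqrt{2w}$ values of each sign.
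\end{proof}

The next lemma provides the direction in which the width will be attained.

\begin{lemma}\label{direction}
For every $w\ge2$ there is a vector $b^0$ consisting of $O(\log w)$ non-zero integers, at least two in number, such that:
\begin{itemize}
\item[(i)] $\|b^0\|_1=w$ and $|\sum b^0_i|\le2$;
\item[(ii)] the subset sums of $b^0$ are $w+1$ consecutive integers;
\item[(iii)] the graph joining $i$ and $i'$ when $b^0_i\ne-b^0_{i'}$ is connected.
\end{itemize}
\end{lemma}
\begin{proof}
For $w=2,3,4,5$ take $(1,1)$, $(1,-2)$, $(1,1,-2)$, $(1,1,1,-2)$. For $w\ge6$ put $t=\lfloor w/3\rfloor$ and append $t,-t$ to the vector for $w-2t$. As $2\le t\le w-2t$, (i) and (ii) are preserved. Every vector except $(1,1)$ has entries of different absolute values, which gives (iii).
\end{proof}

\section{Perfect Delaunay polytopes in superlattices of $\mathsf A_n$}

\begin{theorem}\label{main}
There is an $n_0$ such that for all integers $n\ge n_0$ and $2\le w\le n/24$ there exists a generating, antisymmetric, perfect Delaunay $n$-polytope $D$ with $\wid D=w$ and $l(D)=w+1$.
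\end{theorem}

The proof occupies this section. We put $d=n+1$ and assume that $d$ is large. All asymptotic estimates are uniform in $w$.

\subsection{The lattice}
By the prime number theorem we can choose a prime $p$ with $p/d\to5/22$. Put
\[
\varphi(m)=\frac{p^2-1}{12p}-m+\frac{m^2}{p},
\]
and let $k$ be the largest integer in $[0,p/2]$ with $\varphi(k)>0$. Then $\varphi(k)\le1$ and $k/p\to\frac12-\frac1{\sqrt6}=0.09175\ldots$. Set $s=2k$ and $\alpha=s/d$. Since $\alpha\to0.041705\ldots$, we have
\begin{equation}\label{params}
w<d/24<s<p/4,\qquad \alpha(1-\alpha)<1/25 .
\end{equation}
Let $\Lambda=\{x\in\ZZ^d:\sum x_i=s\}$, a translate of $\mathsf A_n$.

Divide the coordinates into blocks $B_1$, $B_2$ of sizes $\lfloor d/2\rfloor$, $\lceil d/2\rceil$. Let $\cT$ be the set of vectors $\gamma\in\RR^d$ such that, in each block, every number $a/p$ with $a\in\ZZ$ and $0<|a|<p/2$ occurs exactly once, and the other entries are zero. If $\gamma\in\cT$ and $p\nmid t$, then $t\gamma$ is congruent modulo $\ZZ^d$ to a vector $t*\gamma\in\cT$. Both have coordinate sum zero, so $\Lambda+t\gamma=\Lambda+t*\gamma$.

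For $|j|\le k$ let $v_j(\gamma)\in\Lambda+\gamma$ be obtained from $\gamma$ by adding $1$ to its $k-j$ smallest entries in $B_1$ and to its $k+j$ smallest entries in $B_2$. Its entries in $B_\nu$ are numbers $a/p$ with
\begin{equation}\label{range}
M_\nu-p<a\le M_\nu,\qquad M_1=\tfrac{p-1}2+k-j,\quad M_2=\tfrac{p-1}2+k+j .
\end{equation}

\begin{lemma}\label{cosets}
There are $\lambda\in(1,1+10/\sqrt p)$ and a non-empty set $Y$ of integers in $(0,5\sqrt p)$ with the following property. For every $\gamma\in\cT$ the function
\[
f(x)=\sum_{i\in B_1}\psi(x_i)+\lambda\sum_{i\in B_2}\psi(x_i)
\]
is non-negative on $\Lambda+\gamma$, and its zeros there are the points $v_j(\gamma)$ with $j\in Y$.
\end{lemma}
\begin{proof}
In one block, minimize $\sum\psi(v_i)$ subject to $v_i\in\gamma_i+\ZZ$ and $\sum v_i=m$. As $\psi$ is convex, the minimum is a convex function of $m\in\ZZ$. Let $0\le m\le(p-1)/2$ and add $1$ to the $m$ smallest entries of $\gamma$. All entries then lie in an interval $(\theta-\frac12,\theta+\frac12)$. So this vector is the unique minimizer of $\sum(v_i-\theta)^2$, and hence of $\sum\psi(v_i)$. Since $\psi(x+1)-\psi(x)=2x$, the minimum equals
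\[
\frac{p^2-1}{12p}-\frac{m(p-m)}p=\varphi(m).
\]

Thus the minimum of $f$ over the points of $\Lambda+\gamma$ with block sums $k-j$ and $k+j$ is convex in $j$, and for $|j|\le k$ it equals
\begin{align*}
q_\lambda(j)&=\varphi(k-j)+\lambda\varphi(k+j)\\
&=(1+\lambda)\bigl(\varphi(k)+j^2/p\bigr)-(\lambda-1)(1-2k/p)\,j .
\end{align*}
The number $\min_{j\in\ZZ}q_\lambda(j)$ depends continuously on $\lambda\ge1$. It is positive for $\lambda=1$. It is negative for $\lambda=1+10/\sqrt p$, as $j=\lfloor\sqrt p\rfloor$ shows. Choose $\lambda$ in between for which it is zero, and let $Y$ be the set of integer zeros of $q_\lambda$. The formula gives $Y\subset(0,5\sqrt p)$, and convexity excludes $|j|>k$.
\end{proof}

Place the vector $b^0$ of Lemma \ref{direction} on a set of coordinates $I\subset B_1$ and extend it by zeros. Fix a spanning tree of the graph in Lemma \ref{direction}(iii). We choose \emph{generators} $\gamma\in\cT$ independently, each uniformly at random subject to prescribed entries on $I$:
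\begin{itemize}
\item $r=\lfloor0.204\,d/\log p\rfloor$ \emph{ordinary} generators, which vanish on $I$;
\item for each edge $\{i,i'\}$ of the tree one \emph{special} generator, with $\gamma_i=b^0_{i'}/p$, $\gamma_{i'}=-b^0_i/p$ and zeros elsewhere on $I$.
\end{itemize}
The two prescribed entries are distinct and less than $1/2$ in absolute value, so the choice is possible. Every generator is orthogonal to $b^0$. Define
\begin{gather*}
L=\Lambda+\sum_\gamma\ZZ\gamma\subset\tfrac1p\ZZ^d,\\
V=J(d,s)\cup\{v_j(t*\gamma):\ \gamma\text{ a generator},\ 0<t<p,\ j\in Y\}.
\end{gather*}
The set $V$ affinely generates $L$. We show that $D=\conv V$ has the required properties with probability $1-o(1)$.

\subsection{The empty sphere}

\begin{lemma}\label{empty}
With probability $1-o(1)$ we have $f\ge0$ on $L$, with zero set $V$.
\end{lemma}
\begin{proof}
The zero set of $f$ on $\Lambda$ is $J(d,s)$. By Lemma \ref{cosets} it remains to show that $f>0$ on $\Lambda+\xi$ whenever $\xi=\sum t_\gamma\gamma$ with $0\le t_\gamma<p$ and $m\ge2$ non-zero coefficients.

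Let $\delta(x)$ be the squared distance from $x$ to $\ZZ$. Suppose that $v\in\Lambda+\xi$ and $f(v)\le0$. As $\psi\ge-1/4$, we get $\sum\psi(v_i)\le(\lambda-1)d/4=o(d)$. Also $\sum(v_i-\alpha)^2=\sum\psi(v_i)+\alpha(1-\alpha)d$. By \eqref{params},
\begin{equation}\label{bad}
X:=\sum_{i\notin I}\delta(\xi_i-\alpha)\le d/25+o(d).
\end{equation}

Fix the coefficients. Select $m'=\min(m,20)$ generators with $t_\gamma\ne0$ and condition on all the others. On $B_\nu\setminus I$, each selected $t_\gamma\gamma$ is, modulo $1$, a uniformly random arrangement of a fixed list. This list consists of zeros and of all but at most two of the non-zero multiples of $1/p$. Round its members to multiples of $1/\lfloor\sqrt d\rfloor$, which changes $X$ by $O(\sqrt d)$.

Suppose that we fill the positions instead by independent samples from the rounded list. The result is an arrangement of the list with probability at least $(d+1)^{-\sqrt d}$, because there are at most $(d+1)^{\sqrt d}$ possible frequency vectors and that of the list is the most likely one \cite[Section 11.1]{CT}. Given this event, the arrangement is uniform. There are at most $40$ lists. So we may estimate the probability of \eqref{bad} in the independent model, at the cost of a factor $e^{o(d)}$.

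In that model the terms of $X$ are independent. The law of each sample tends to the law on $\RR/\ZZ$ which is $0$ with probability $6/11$ and uniform otherwise. So, up to errors $o(1)$ in the expectation of a fixed Lipschitz function, $\xi_i-\alpha$ equals a constant with probability $\eta=(6/11)^{m'}$ and is uniform otherwise.

If $m<20$, each term of $X$ has mean at least $(1-\eta)/12-o(1)>1/20$. By Hoeffding's inequality \eqref{bad} has exponentially small probability. There are only polynomially many such choices of coefficients.

If $m\ge20$, then $\eta<10^{-5}$. The Gaussian tail bound $\int_z^\infty e^{-x^2/2}dx\ge\frac z{1+z^2}e^{-z^2/2}$ gives
\[
\int_{-1/2}^{1/2}e^{-11x^2}dx\le\sqrt{\pi/11}-\tfrac2{13}e^{-11/4}<0.5246 .
\]
Hence $\EE e^{-11\delta(\xi_i-\alpha)}<0.525$. By Markov's inequality \eqref{bad} has probability at most $e^{11d/25+o(d)}\,0.525^{d}\le e^{-0.2043d+o(d)}$. There are at most $p^{r+|I|}=e^{0.204d+o(d)}$ choices of coefficients, and a union bound finishes the proof.
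\end{proof}

\subsection{Perfection}

\begin{lemma}\label{perfect}
With probability $1-o(1)$, every quadratic function on the hyperplane $\sum x_i=s$ that vanishes on $V$ is a multiple of $f$.
\end{lemma}
\begin{proof}
By Lemma \ref{quadrics} the function is $\sum\mu_i\psi(x_i)$. Fix $j\in Y$ and define $\Psi_\nu:\ZZ/p\ZZ\to\RR$ by $\Psi_\nu(a)=\psi(a/p)$ for $a$ in the range \eqref{range}. Note that $\Psi_\nu(0)=0$ and $M_\nu/p\to0.59\ldots$. A generator $\gamma$ imposes the equations
\begin{equation}\label{eqs}
\sum_{\nu=1,2}\ \sum_{i\in B_\nu}\mu_i\Psi_\nu(tp\gamma_i)=0\qquad(0<t<p).
\end{equation}

First we bound the rank of the matrix $(\Psi_\nu(ta))_{0<t,a<p}$. Take the rows with $t\le\sqrt p/2$ and subtract the matrix $(\psi(ta/p))$, which has rank at most $2$. Row $t$ now vanishes for $a\le M_\nu/t$, and its next entry is $2(1-ta/p)\neq0$. The numbers $\lfloor M_\nu/t\rfloor$ are distinct, so the original rank is at least $\lfloor\sqrt p/2\rfloor-2$.

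Add zero columns to this matrix to get a matrix $A_\nu$ with columns indexed by $B_\nu\setminus I$. Let $H_\nu$ be the space of vectors on $B_\nu\setminus I$ with sum zero. Let $U_\nu$ be the orthogonal projection of the row space of $A_\nu$ to $H_\nu$. Then $\dim U_\nu\ge d^{1/3}$. For an ordinary generator, \eqref{eqs} reads
\[
T\mu:=A_1g_1\mu^{(1)}+A_2g_2\mu^{(2)}=0,
\]
where $\mu^{(\nu)}$ is the restriction of $\mu$ to $B_\nu\setminus I$ and $g_1,g_2$ are independent uniform permutation matrices.

Let $S_h$ be the space of pairs $(\mu^{(1)},\mu^{(2)})$ satisfying the equations of the first $h\ge1$ ordinary generators, and condition on these generators. The space $S_h$ contains the coefficient vector of $f$. Since $\varphi(k-j)>0$, every element of $S_h$ that is constant on both blocks is a multiple of this vector. So for some $\nu$ the projection $S'$ of $S_h$ to $H_\nu$ has dimension at least $(\dim S_h-1)/2$.

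Let $T$ belong to the next generator. Let $T'$ arise from $T$ by replacing $g_\nu$ with an independent copy $g'_\nu$. If $P$ is the orthogonal projection onto $U_\nu$, then $(T-T')|_{S_h}$ has the same rank as $\Delta=P(g_\nu-g'_\nu)|_{S'}$. The symmetric group acts irreducibly and non-trivially on $H_\nu$. Hence every unit vector $y\in H_\nu$ satisfies $\EE g_\nu y=0$ and $\EE\|Pg_\nu y\|^2=\dim U_\nu/\dim H_\nu$. The squared Hilbert--Schmidt norm of $\Delta$ therefore has mean at least $2d^{-2/3}\dim S'$, while the operator norm of $\Delta$ is at most $2$. It follows that
\[
2\,\EE\rank T|_{S_h}\ge\EE\rank\Delta\ge\tfrac12d^{-2/3}\dim S'\ge\tfrac14d^{-2/3}(\dim S_h-1).
\]
Since $\dim S_{h+1}=\dim S_h-\rank T|_{S_h}$, we obtain
\[
\EE(\dim S_r-1)\le d\,(1-d^{-2/3}/8)^{r-1}=o(1).
\]

So $\dim S_r=1$ with probability $1-o(1)$. After subtracting a multiple of $f$ we may then assume that $\mu$ is supported on $I$. The special generator of an edge $\{i,i'\}$ gives $\mu_i\Psi_1(ta)=-\mu_{i'}\Psi_1(ta')$ for all $t$, where $a,a'$ are distinct non-zero residues. The function $|\Psi_1|$ attains its maximum only at the left end of the range \eqref{range}. So $|\Psi_1(ta)|$ and $|\Psi_1(ta')|$ attain their maxima at different $t$, which forces $\mu_i=\mu_{i'}=0$. Every $i\in I$ lies on an edge, so $\mu=0$.
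\end{proof}

\subsection{Lamination numbers}

\begin{lemma}\label{values}
With probability $1-o(1)$, every non-constant affine function on the hyperplane $\sum x_i=s$ takes more than $w$ values on $V$.
\end{lemma}
\begin{proof}
Let $\mathcal B\subset\FF_p^d$ consist of the reductions of the centered vectors $b\in\ZZ^d$ for which $\langle b,x\rangle$ takes at most $w$ values on $J(d,s)$. The number of $b'\in\ZZ^d$ with $\|b'\|_1\le d/24$ is at most
\[
48^{d/24}\sum_{b'\in\ZZ^d}48^{-\|b'\|_1}=\bigl(48^{1/24}\cdot\tfrac{49}{47}\bigr)^d<e^{0.203d}.
\]
By Lemma \ref{pattern}, $|\mathcal B|\le p^{3\sqrt w}e^{0.203d}=e^{0.203d+o(d)}$, and each element of $\mathcal B$ has fewer than $w$ non-zero entries.

Let $b\in\mathcal B$ have $m\ge1$ non-zero entries outside $I$, and let $\gamma$ be an ordinary generator. The probability that $\gamma$ vanishes at all these $m$ positions is at most $(3/5)^m$. Otherwise, condition on the support of $\gamma$, choose one of the $m$ positions in that support, and condition on the entries at the other $m-1$. The remaining entry is uniform among at least $p-w$ values, of which at most one makes $\langle b,\gamma\rangle$ an integer. Thus
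\[
\Pr\bigl(\langle b,\gamma\rangle\in\ZZ\bigr)\le(3/5)^m+1/(p-w).
\]
This is always at most $2/3$, and it is at most $2/p$ if $m>\log^2d$. Only $e^{O(\log^3d)}$ vectors have $m\le\log^2d$, and
\[
e^{O(\log^3d)}(2/3)^r+|\mathcal B|\,(2/p)^r=o(1).
\]
So with probability $1-o(1)$, every $b\in\mathcal B$ that has integral product with all ordinary generators is supported on $I$. Assume that this holds.

Suppose that a non-constant affine function takes at most $w$ values on $V$. The equalities between its values are rational linear conditions on its coefficients. So we may take it to be $\langle b,x\rangle$, with $b\in\ZZ^d$ centered and with entries of greatest common divisor $1$.

If $\langle b,\gamma\rangle\notin\ZZ$ for some generator, then the function takes $p>w$ different values modulo $1$ on $V$, since $V$ meets every coset $\Lambda+t\gamma$. Hence all these products are integers, and $b$ vanishes modulo $p$ outside $I$. The special generators now give $b_ib^0_{i'}\equiv b_{i'}b^0_i \pmod p$ along the tree. So $b$ is congruent to a non-zero multiple of $b^0$. By Lemma \ref{direction}(ii), $\langle b,x\rangle$ then takes $w+1$ different values modulo $p$ on $J(d,s)$, a contradiction.
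\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose generators for which the conclusions of Lemmas \ref{empty}, \ref{perfect} and \ref{values} hold. Then $D=\conv V$ is a generating perfect Delaunay polytope of $L$ with $l(D)\ge w+1$.

The function $\langle b^0,x\rangle$ is integral on $L$. It maps $[0,1]^d$ onto an interval of length $w$ with integer endpoints. By \eqref{range}, the entries in $B_1$ of any $v\in V$ lie in some interval $[\theta,\theta+1]$ with $-1/2<\theta\le0$. Since $|\theta\sum b^0_i|<1$, the integer $\langle b^0,v\rangle$ belongs to that interval of length $w$. Therefore $w+1\le l(D)\le\wid D+1\le w+1$.

Finally, every coordinate has maximum $1$ and minimum greater than $-1/2$ on $V$. A center of symmetry would have all coordinates greater than $1/4$, which is impossible because $s<d/4$.
\end{proof}

\section{Construction of wide Delaunay polytopes with few vertices}

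The following bound is a direct application of Banaszczyk's Gaussian method \cite{B93,B95}. We include the short proof.

\begin{theorem}\label{upper}
A Delaunay $n$-polytope with $N$ vertices has lattice width at most $2\sqrt{n\log(6N)/\pi}$.
\end{theorem}
\begin{proof}
Take $0\in L$ and scale so that the empty sphere, with center $z$, has radius $\sqrt n$. Choose $u\in L^*$ with probability $e^{-\pi\|u\|^2}/Z$, where $Z$ is the normalizing sum. Applying Poisson summation twice gives
\begin{align*}
\EE\cos2\pi\langle u,z\rangle&=\frac{\det L}Z\sum_{x\in L}e^{-\pi\|x-z\|^2}\\
&\le e^{-3\pi n/4}\frac{\det L}Z\sum_{x\in L}e^{-\pi\|x-z\|^2/4}\le(2e^{-3\pi/4})^n<\frac15 .
\end{align*}
Hence $\Pr(u=0)<3/5$. Poisson summation also gives $\sum_ue^{-\pi\|u-y\|^2}\le Z$, that is, $\EE e^{2\pi\langle u,y\rangle}\le e^{\pi\|y\|^2}$ for all $y$. By Markov's inequality, each vertex $v$ satisfies $\Pr(|\langle u,v-z\rangle|\ge t)\le2e^{-\pi t^2/n}$. For $t^2=n\log(6N)/\pi$ these probabilities add up to at most $1/3$. So some $u\ne0$ has $\wid(D,u)\le2t$.
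\end{proof}

To show that the bound is sharp we enlarge the lattice of a prism and adjust the height until a new point reaches the sphere. A parameter is adjusted similarly in the lamination construction of \cite[Section 4]{DR}.

\begin{lemma}\label{prism}
Let $Q$ be a generating, centrally symmetric, perfect Delaunay polytope in a lattice $K$ of dimension $m\ge2$, with $N$ vertices and circumradius $R$, and let $0$ be a vertex. Let $W\ge1$ and let $M$ be the number of $u\in K^*$ with $\wid(Q,u)\le W$. Suppose that $p\ge100^mWM$ is a prime and that $\frac1pK$ has at most $p^{m-1}/2$ vectors of length at most $2R$. Then there is a generating, centrally symmetric, perfect Delaunay $(m+1)$-polytope with at most $2N+2$ vertices and width greater than $W$.
\end{lemma}
\begin{proof}
Let $z$ be the center of $Q$ and $f(x)=\|x-z\|^2-R^2$. In the $\FF_p$-space $G=\frac1pK/K$, let $E_t$ be the set of classes containing a vector of length at most $t$. Let $\rho$ be minimal with $|E_\rho|>p^{m-1}$; then $\rho>2R$. Among the vectors of $\frac1pK$ of length at most $4\rho$, a maximal set with mutual distances greater than $\rho/2$ has at most $17^m$ elements, by volume. So $|E_{4\rho}|\le17^m|E_{\rho/2}|\le17^mp^{m-1}$.

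Let $H$ be an affine hyperplane of $G$. As $Q$ is generating, it has a vertex $v$ such that $v/p$ is not parallel to $H$. The translates of $H\cap E_{3\rho}$ by $jv/p$, $0\le j<p$, are disjoint subsets of $E_{4\rho}$. Hence $|H\cap E_{3\rho}|\le17^mp^{m-2}$. Consider the following hyperplanes:
\begin{itemize}
\item[(a)] those given by $2\langle u,x\rangle\equiv j/p\pmod 1$, where $0\ne u\in K^*$, $\wid(Q,u)\le W$, and $j\in\ZZ$, $|j|\le W$;
\item[(b)] for each facet of $z+\mathcal V$, where $\mathcal V$ is the Voronoi cell of $K$, one hyperplane containing the classes of all points of $\frac1pK$ on that facet.
\end{itemize}
In (a) we have $u\notin pK^*$ because $p>W$, so these are indeed hyperplanes. A Voronoi cell has fewer than $2^{m+1}$ facets, so the list has at most $3WM+2^{m+1}$ members. The union of $E_{2R}$ and of the corresponding sets $H\cap E_{3\rho}$ thus has fewer than $p^{m-1}$ elements. Therefore some line through the origin of $G$ meets this union only in $0$. Let $K'\supset K$ be the preimage of that line.

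Since the line avoids $E_{2R}\setminus\{0\}$, we have $f>0$ on $K'\setminus K$. Two elements of $E_\rho$ are congruent modulo the line, so $K'\setminus K$ contains a vector of length at most $2\rho$. Any point $h\in K'\setminus K$ nearest to $z$ then has $\|h\|\le2\rho+2R\le3\rho$. Its class lies on none of the hyperplanes (a), (b). By (b), $h$ is interior to $z+\mathcal V$, so it is the only point of its class nearest to $z$.

Fix such an $h$ and put $\tau_0=(p-1)/(2p)$,
\[
L=(K\times\ZZ)+\ZZ(h,\tau_0),\qquad F(x,\tau)=f(x)+\frac{f(h)}{\tau_0(1-\tau_0)}\,\psi(\tau).
\]
On $K\times\ZZ$ we have $F\ge0$, with zero set $\vertt Q\times\{0,1\}$. At the other points of $L$ we have $f(x)\ge f(h)$ and $\psi(\tau)\ge\psi(\tau_0)$, so again $F\ge0$. Equality requires $\tau\in\{\tau_0,1-\tau_0\}$, which determines the class of $x$, and then $x$ itself. We get a Delaunay polytope $D$ with at most $2N+2$ vertices, one of which is $(h,\tau_0)$. It is generating. It is centrally symmetric because $(2z,1)\in L$.

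A quadratic function vanishing on $\vertt D$ restricts to multiples of $f$ on $\tau=0$ and $\tau=1$. The two multiples agree, since the quadratic parts do. So the function differs from a multiple of $F$ by a multiple of $\psi(\tau)$, and the vertex $(h,\tau_0)$ shows that the latter is zero. Thus $D$ is perfect.

A vector of $L^*$ is a pair $(u,j)\in K^*\times\ZZ$, and it satisfies $2\langle u,h\rangle\equiv j/p\pmod1$. The width of $D$ in this direction is at least $\wid(Q,u)+|j|$. If this is at most $W$, then $u=0$ by (a). Then $p$ divides $j$, so $j=0$.
\end{proof}

\begin{theorem}\label{few}
There are constants $c,C>0$ such that, whenever $Cn^2\le N\le2^n$, there exists a generating, centrally symmetric, perfect Delaunay $n$-polytope with at most $N$ vertices and lattice width at least $c\sqrt{n\log(N/n^2)}$.
\end{theorem}
\begin{proof}
We use the following result of \cite[Section 3]{DRgen}. Let $s\ge2$ and $4s\le d+1$, and let $z\in\RR^{d+1}$ have its first $4s$ entries equal to $1/4$ and the others zero. Then $J(d+1,s)$ and its reflection in $z$ form the vertex set of a perfect Delaunay $d$-polytope $P(d,s)$ for the form $2\sum_{i\le4s}x_i^2+\sum_{i>4s}x_i^2$. Its center is $z$, its squared radius is $3s/2$, and the differences of its vertices generate a lattice containing $\mathsf A_d$ with index $2$.

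For $d\ge7$ take $s=\lfloor(d+1)/4\rfloor$, and let $P_d$ be this polytope, centered at the origin and scaled to radius $1$. Before scaling, the covolume is at least $1$ and the squared radius is at most $d$. So the lattice of $P_d$ has covolume at least $d^{-d/2}$.

A dual vector is determined by a centered $b\in\ZZ^{d+1}$. Its width is at least the sum of the $s$ largest entries of $b$ minus the sum of the $s$ smallest, hence at least $\frac s{d+1}\|b\|_1\ge\|b\|_1/6$. One entry of $b$ is zero. Comparing with the volume of an $\ell_1$-ball, for $W\ge d$ the number of dual vectors of width at most $W$ is at most
\begin{equation}\label{count}
(d+1)(12W+d)^d/d!\le(75W/d)^d .
\end{equation}

Put $m=n-1$, $\ell=\log_2(N/n^2)\le m$ and $k_0=4\cdot10^{14}$. Choose $k=2^r-1$ between $k_0m/\ell$ and $3k_0m/\ell$. If $C$ is large, then $m/k\ge7$. Write $m$ as a sum of $k$ integers $d_i\in\{\lfloor m/k\rfloor,\lceil m/k\rceil\}$, indexed by the non-zero $i\in\FF_2^r$. Place the polytopes $Q_i=P_{d_i}$ in mutually orthogonal subspaces of $\RR^m$. Let $\Lambda_i$ be the affine lattice generated by $\vertt Q_i$, and put $L_i=\Lambda_i-\Lambda_i$. By central symmetry $L_i'=L_i\cup\Lambda_i$ is a lattice containing $L_i$ with index $2$.

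We glue these lattices along the Hamming code, as in Construction A \cite{CS}. Consider the points $x\in\bigoplus L'_i$ for which the set $\{i:x_i\in\Lambda_i\}$ has odd size and sum $0$ in $\FF_2^r$. They form an affine lattice on which $\|x\|^2\ge3$. Equality holds exactly when, for some triple $\{i,j,i+j\}$, these three components are vertices of the corresponding polytopes and all other components vanish. So we obtain a centrally symmetric Delaunay polytope $Q$ of radius $\sqrt3$ with at most $\frac16k^22^{6m/k}$ vertices.

We claim that $Q$ is perfect. Its vertex set is invariant under the sign change of any component, and any two indices lie in a triple. So a quadratic function vanishing on it has no linear terms and no terms mixing two components. It thus has the form $\sum q_i(x_i)-\beta$, with each $q_i$ constant on $\vertt Q_i$. As $Q_i$ is perfect, $q_i=\beta_i\|x_i\|^2$, and $\beta_i+\beta_j+\beta_{i+j}=\beta$ for all triples. Summing over the triples through $i$ shows that $\frac{k-3}2\beta_i$ does not depend on $i$. This proves the claim.

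Let $K$ be generated by the differences of the vertices of $Q$. Then $\bigoplus L_i\subset K\subset\bigoplus L'_i$, so $\det K\ge2^{-m}(k/2m)^{m/2}$. Also $\cov K\le m$, since $K$ contains $m$ independent vectors of length at most $2$. Put $W=10^{-7}m/\sqrt k$, so that $W\ge2m/k\ge d_i$. The polytope $Q$ contains a translate of each $Q_i$. By \eqref{count}, the number $M$ of Lemma \ref{prism} is at most $(150Wk/m)^m$. Since $W\le2^m$, we get
\[
100^mWM\le X:=(0.003\sqrt k)^m .
\]
Choose a prime $p\in[X,2X]$. We have $2\sqrt3+m/p<4$, and the unit ball has volume at most $(2\pi e/m)^{m/2}$. So the number of vectors of $\frac1pK$ of length at most $2\sqrt3$ is at most
\[
\frac{p^m4^m(2\pi e/m)^{m/2}}{\det K}\le p^m\Bigl(\frac{48}{\sqrt k}\Bigr)^m\le2\cdot0.144^m\,p^{m-1}\le \frac{p^{m-1}}2 .
\]
Lemma \ref{prism} applies to a translate of $Q$. It gives an $n$-polytope with at most $k^22^{6m/k}\le n^22^\ell=N$ vertices and width greater than $W\ge10^{-7}\sqrt{m\ell/(3k_0)}$.
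\end{proof}

The vertices of the polytopes in Theorem \ref{few} lie on at most four of the hyperplanes $\tau=\mathrm{const}$. So the width of a generating perfect Delaunay polytope is not bounded in terms of its lamination number, and the assertion on $l(D)$ in Theorem \ref{main} does not follow from the one on $\wid D$.

By Theorem \ref{main} and \eqref{transfer}, the largest width of a perfect Delaunay $n$-polytope lies between $\lfloor n/24\rfloor$ and $(0.255+o(1))n$ for large $n$. We do not know whether its ratio to $n$ converges. Our constructions are not explicit, and we have not tried to find the least dimension in which width $5$ occurs.

\end{document}
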